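# Interaction Equivalence, by Sum and Difference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interaction equivalence compares λ-terms by counting the steps in which they interact with a context. Accattoli, Lancelot, Manzonetto, and Vanoni proved that the underlying preorder coincides with both the Böhm tree preorder and the preorder of a multi type system. Their proof combines the Hyland–Wadsworth theorem, an additional Böhm-out argument for η-differences, and tight typings.

We give a short proof of the whole theorem that relies on no outside result. A single test identifies the spine of a head normal form $\lambda x_1\ldots x_n.y\,t_1\cdots t_k$: its termination reveals $y$ and the difference $n-k$, and its cost reveals the sum $n+k$. Soundness is a direct induction on evaluation, so the tree characterization needs no types. The same test then gives the type characterization, without tight typings.

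## 1 Introduction

Two programs are contextually equivalent when termination in a context cannot tell them apart. For head reduction in the untyped λ-calculus, a classic theorem of Hyland [6] and Wadsworth [11] describes this equivalence as equality of Böhm trees up to possibly infinite η-expansion. To capture plain equality of Böhm trees, one has to observe more than termination.

**Interaction Equivalence.** Accattoli, Lancelot, Manzonetto, and Vanoni [1] found a suitable observation. In their *checkers calculus*, every abstraction and application is black or white, and a β-step is an *interaction* when its two constructors differ in color. One paints a term black, plugs it into a context, and counts the interactions needed to reach a head normal form. This defines the *interaction preorder* $\sqsubseteq^{\mathrm{int}}$. Their main theorem [1, Thm. 8.6] is
$$\sqsubseteq_{\mathcal B}\;=\;\sqsubseteq^{\bullet\mathrm{typ}}\;=\;\sqsubseteq^{\mathrm{int}},$$
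where $\sqsubseteq_{\mathcal B}$ is the Böhm preorder and $\sqsubseteq^{\bullet\mathrm{typ}}$ is inclusion of typings in a colored multi type system.

**The Known Proof.** In [1], completeness ($\sqsubseteq^{\mathrm{int}}\,\subseteq\,\sqsubseteq_{\mathcal B}$) is split in two. Terms that are unrelated even up to infinite η-expansion are separated by invoking the Hyland–Wadsworth theorem. The remaining ones are separated by a further Böhm-out argument, along a minimal path to an η-difference. Soundness, the converse inclusion, passes through the type system. It needs a class of *tight* typings from which exact interaction counts can be read.

**This Paper.** We prove the same theorem, for the preorders, on open terms, and for arbitrary checkers contexts. We do not use the Hyland–Wadsworth theorem, trees up to η, paths, tight typings, or typability of head normal forms. Nor do we use confluence or standardization. All the lemmas we need are proved below.

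### Overview of the Proof Techniques

**Proof Technique 1: Sum and Difference.** Consider a black head normal form with $n$ abstractions, head variable $y$, and $k$ arguments. Replace $y$ by a white permutator of large arity $m$, and apply the result to a long list of white terms. The term in position $m+n-k$ comes to the head, after exactly $n+k$ interactions. If distinct variables get arities that are far apart, the position determines $y$ and $n-k$. The count then determines $n$ and $k$. Thus η-differences need no separate treatment.

**Proof Technique 2: Induction on Evaluation.** For soundness, we close $\sqsubseteq_{\mathcal B}$ under contexts and substitutions, in the style of Lassen [10], and evaluate related terms side by side. When a pair of Böhm-related terms reaches the head, both run silently to head normal forms with the same spine.

**Proof Technique 3: Observations.** The completeness proof uses only three properties of interaction counts. The indices of type derivations have the same properties, so one proof serves both characterizations:

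$$
\sqsubseteq^{\mathrm{int}}
\quad\underset{\text{Thm. 5.4}}{\overset{\text{Thm. 4.3}}{\rightleftarrows}}\quad
\sqsubseteq_{\mathcal B}
\quad\underset{\text{Thm. 4.3}}{\overset{\text{Prop. 7.1}}{\rightleftarrows}}\quad
\sqsubseteq^{\bullet\mathrm{typ}}
$$

The tree characterization is complete at the end of Section 5.

## 2 The Checkers Calculus

This section recalls the calculus of [1] and fixes notation.

**λ-Terms.** The letters $t,u$ range over the set $\Lambda$ of ordinary λ-terms, up to α-conversion. We write $t\Downarrow h$ when the head reduction of $t$ ends on the head normal form (*hnf*) $h=\lambda x_1\ldots x_n.y\,t_1\cdots t_k$. When it does not end, we say that $t$ *has no hnf*. The *spine* of $h$ is $(n,y,k)$. Bound variables are chosen distinct and fresh. When two hnfs are compared, their leading binders are named from the same list $x_1,x_2,\ldots$

**Checkers Terms.** *Colors* and *checkers terms* are given by
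$$p,q::=\circ\mid\bullet\qquad\qquad s,r,a::=x\mid\lambda_p x.s\mid s\cdot^p r .$$
We abbreviate the two applications as $s\circ r$ and $s\bullet r$, and associate them to the left. The *black lifting* $\overline t$ of $t\in\Lambda$ colors all its constructors black. A *context* $C$ is a checkers term with one hole $\langle\cdot\rangle$, and plugging $C\langle s\rangle$ may capture variables.

A *stack* is a possibly empty list of colored arguments $S=\cdot^{p_1}r_1\cdots\cdot^{p_m}r_m$. We write $sS$ for the iterated application and $SS'$ for concatenation. A term, context, or stack is *white* if all the constructors occurring in it are white.

A *substitution* $\sigma$ maps variables to checkers terms, and moves only finitely many of them. It acts simultaneously and without capture. The expression $s\sigma S$ means $(s\sigma)S$.

**Head Steps and Their Cost.** Let $\gamma_{pq}$ be $0$ if $p=q$ and $1$ otherwise. A *head step of cost* $\gamma=\gamma_{pq}$ is
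$$\lambda_{\vec p}\,\vec x.\,\big((\lambda_p y.s)\cdot^q r\big)\,S\quad\to_\gamma\quad\lambda_{\vec p}\,\vec x.\,s\{y:=r\}\,S .$$
It is *silent* if $\gamma=0$ and an *interaction* if $\gamma=1$. Head reduction is deterministic, and its normal forms are the terms $\lambda_{\vec p}\,\vec x.\,yS$.

Let $\ell(s)\in\mathbb N\cup\{\infty\}$ be the length of the head reduction of $s$. Put $\mathsf{cost}(s)=\{c\}$ if this reduction is finite and has $c$ interactions, and $\mathsf{cost}(s)=\emptyset$ if it is infinite.

Three facts are immediate from the shape of head steps:

- If $s\to_\gamma s'$ then $s\sigma\to_\gamma s'\sigma$.
- The terms $s$ and $\lambda_px.s$ have the same $\ell$ and the same $\mathsf{cost}$.
- The head reduction of $\overline t$ is the lifting of that of $t$, and all its steps are silent.

**Definition 2.1 (Interaction preorder).** For $t,u\in\Lambda$, we set $t\sqsubseteq^{\mathrm{int}}u$ if $\mathsf{cost}(C\langle\overline t\rangle)\subseteq\mathsf{cost}(C\langle\overline u\rangle)$ for all checkers contexts $C$.

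That is, whenever $C\langle\overline t\rangle$ terminates with $c$ interactions, so does $C\langle\overline u\rangle$.

## 3 Böhm Trees and Observations

As in [1], we use the coinductive presentation of the order on Böhm trees [10].

**Definition 3.1 (Böhm preorder).** A relation $\mathcal R$ on $\Lambda$ is a *simulation* if $t\mathrel{\mathcal R}u$ and $t\Downarrow\lambda x_1\ldots x_n.y\,t_1\cdots t_k$ imply that $u\Downarrow\lambda x_1\ldots x_n.y\,u_1\cdots u_k$ with $t_i\mathrel{\mathcal R}u_i$ for all $i\le k$. The *Böhm preorder* $\sqsubseteq_{\mathcal B}$ is the largest simulation.

**Observations.** Next, we isolate the properties of $\mathsf{cost}$ on which completeness depends. For $X\subseteq\mathbb N$, let $c+X=\{c+c'\mid c'\in X\}$.

**Definition 3.2 (Observation).** An *observation* is a map $o$ from checkers terms to subsets of $\mathbb N$ such that:

- **(O1)** *Variables*: $o(x)=\{0\}$.
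- **(O2)** *Steps*: if $s\to_\gamma s'$ then $o(s)=\gamma+o(s')$.
- **(O3)** *Divergence*: if $\ell(s)=\infty$ then $o(s)=\emptyset$.

Clearly $\mathsf{cost}$ is an observation. Our only rewriting lemma says that a black term in head position may be replaced by its hnf.

**Lemma 3.3 (Head replacement).** *Let $t\in\Lambda$, let $\sigma$ be a substitution, $S$ a stack, and $o$ an observation.*

1. *If $t$ has no hnf then $\ell(\overline t\sigma S)=\infty$.*
2. *If $t\Downarrow h$ then $\ell(\overline h\sigma S)\le\ell(\overline t\sigma S)$ and $o(\overline h\sigma S)=o(\overline t\sigma S)$.*

*Proof.* Each head step from $t$ to $t'$ gives a step $\overline t\sigma\to_0\overline{t'}\sigma$. So both points follow by iterating this claim:
$$\text{if } s\to_0s' \text{ then } \ell(sS)=1+\ell(s'S) \text{ and } o(sS)=o(s'S).$$
We prove it by induction on the length of $S$. If $S$ is empty or $s$ is not an abstraction, then $sS\to_0s'S$ and we conclude by (O2).

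Otherwise $s=\lambda_px.r$ and $s'=\lambda_px.r'$ with $r\to_0r'$, and $S=\cdot^qa\,S_0$. Then $sS$ and $s'S$ take steps of the same cost, to $r\{x:=a\}S_0$ and $r'\{x:=a\}S_0$ respectively. Since $r\{x:=a\}\to_0r'\{x:=a\}$, we conclude by the induction hypothesis (*i.h.*) and (O2). ∎

## 4 Completeness, or Reading a Spine with One Test

Throughout this section, $o$ is an arbitrary observation.

**Permutators.** We use the following closed white terms, where $m\ge1$:
$$\mathsf P_m=\lambda_\circ w_1\ldots w_m.\;w_m\circ w_1\circ\cdots\circ w_{m-1},\qquad\Omega=(\lambda_\circ x.x\circ x)\circ(\lambda_\circ x.x\circ x).$$
By (O3), $o(\Omega S)=\emptyset$ for every stack $S$.

Fix an injection $\#$ from variables to positive integers. For $t\in\Lambda$ and $K\ge1$, let $t^K$ be obtained from $\overline t$ by replacing every free variable $x$ with $\mathsf P_{K\cdot\#x}$. In particular, $x^K=\mathsf P_{K\cdot\#x}$.

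**Lemma 4.1 (Sum and difference).** *Let $t\Downarrow\lambda x_1\ldots x_n.y\,t_1\cdots t_k$ and $K>k$, and put*
$$j=K\cdot\#y+n-k,\qquad\text{so that } j>n.$$
*Let $S=\circ\,s_1\cdots\circ s_N$, where $N\ge j$ and $s_i=x_i^K$ for $i\le n$. Then, for every stack $S'$,*
$$o(t^KSS')=(n+k)+o(s_j\,T\,S'),$$
*where $T$ is the following stack of length $N-1-(n-k)$:*
$$T=\circ\,t_1^K\cdots\circ t_k^K\;\circ s_{n+1}\cdots\circ s_{j-1}\;\circ s_{j+1}\cdots\circ s_N .$$

*Proof.* By Lemma 3.3(2), we may replace $t$ by its hnf. Its $n$ black abstractions consume $s_1,\ldots,s_n$ in $n$ interactions. Since $s_i=x_i^K$, the result is
$$\mathsf P_{K\cdot\#y}\bullet t_1^K\cdots\bullet t_k^K\circ s_{n+1}\cdots\circ s_N\;S',$$
whether $y$ is free or bound. The permutator consumes $t_1^K,\ldots,t_k^K$ in $k$ interactions. It needs $K\cdot\#y-k=j-n$ more arguments, so it consumes $s_{n+1},\ldots,s_j$, silently. This yields $s_jTS'$, and we conclude by (O2). ∎

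**Example 4.2.** The terms $\lambda x_1.x_1$ and $\lambda x_1x_2.x_1x_2$ both bring the entry in position $K\cdot\#x_1+1$ to the head. The first does so with one interaction, the second with three.

**Theorem 4.3 (Completeness).** *Let $t,u\in\Lambda$. If $o(C\langle\overline t\rangle)\subseteq o(C\langle\overline u\rangle)$ for all white contexts $C$, then $t\sqsubseteq_{\mathcal B}u$.*

*Proof.* Define $t\mathrel{\mathcal R}u$ to mean that, for all sufficiently large $K$,
$$o(t^KS)\subseteq o(u^KS)\quad\text{for all white stacks }S.\tag{1}$$

The hypothesis implies $t\mathrel{\mathcal R}u$. Indeed, let $v_1,\ldots,v_l$ be the free variables of $t$ and $u$, and take the white context
$$C=(\lambda_\circ v_1\ldots v_l.\langle\cdot\rangle)\circ v_1^K\cdots\circ v_l^K\;S.$$
Then $C\langle\overline t\rangle$ and $C\langle\overline u\rangle$ head reduce silently to $t^KS$ and $u^KS$.

It remains to show that $\mathcal R$ is a simulation. Let $t\mathrel{\mathcal R}u$ and $t\Downarrow\lambda x_1\ldots x_n.y\,t_1\cdots t_k$. Let $z$ be a variable distinct from all the $w_i$.

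*Convergence.* Take $K>k$ satisfying (1). Take a white stack $S$ as in Lemma 4.1 whose $j$-th entry is $\lambda_\circ w_1\ldots w_m.z$, where $m$ is the length of $T$. Then $s_jT$ reduces silently to $z$, so $o(t^KS)=\{n+k\}$ by (O1) and (O2). Hence $o(u^KS)\neq\emptyset$. By (O3) and Lemma 3.3(1), $u$ has an hnf, say
$$u\Downarrow\lambda x_1\ldots x_{n'}.y'\,u_1\cdots u_{k'}.$$

*The test.* Now take any $K>n+k+n'+k'$ satisfying (1), and put
$$j=K\cdot\#y+n-k,\qquad j'=K\cdot\#y'+n'-k'.$$
Both exceed $\max(n,n')$. Let $N=\max(j,j')$ and $m=N-1-(n-k)$, and note that $m\ge k$. For a variable $v$, let $S_v=\circ\,s_1\cdots\circ s_N$ be the white stack with
$$s_i=\begin{cases}x_i^K&\text{if }i\le\max(n,n'),\\ \lambda_\circ w_1\ldots w_m.v&\text{if }i=j,\\ \Omega&\text{otherwise.}\end{cases}$$
Lemma 4.1 applies to this stack for both $t$ and $u$.

*Same spine.* As above, $o(t^KS_z)=\{n+k\}$, so $n+k\in o(u^KS_z)$. If $j'\ne j$ then $s_{j'}=\Omega$, and Lemma 4.1 gives $o(u^KS_z)=\emptyset$, a contradiction. Hence $j=j'$, that is,
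$$K\cdot(\#y-\#y')=(n'-k')-(n-k).$$
The right-hand side has absolute value less than $K$, so both sides are zero. Thus $y=y'$ and $n-k=n'-k'$.

It follows that the stack $T$ for $u$ also has length $m$, and Lemma 4.1 gives $o(u^KS_z)=\{n'+k'\}$. Thus $n+k=n'+k'$. The sums and the differences agree, so $n=n'$ and $k=k'$.

*Related arguments.* Let $i\le k$ and let $S'$ be a white stack. The $j$-th entry of $S_{w_i}$ silently selects the $i$-th entry of $T$. So Lemma 4.1 gives
$$o(t^KS_{w_i}S')=(n+k)+o(t_i^KS'),\qquad o(u^KS_{w_i}S')=(n+k)+o(u_i^KS').$$
By (1), $o(t_i^KS')\subseteq o(u_i^KS')$. This holds for all white $S'$ and all sufficiently large $K$, so $t_i\mathrel{\mathcal R}u_i$. ∎

## 5 From the Böhm Preorder to the Interaction One, without Types

During evaluation, the term plugged into a context gets copied, and its free variables get instantiated. The following relation keeps track of the copies.

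**Definition 5.1 (Closure).** Let $\lesssim$ be the least relation on checkers terms closed under the rules
$$
\frac{}{x\lesssim x}\,\mathsf{var}\qquad
\frac{s\lesssim s'}{\lambda_px.s\lesssim\lambda_px.s'}\,\mathsf{abs}\qquad
\frac{s\lesssim s'\quad r\lesssim r'}{s\cdot^pr\lesssim s'\cdot^pr'}\,\mathsf{app}
$$
$$
\frac{t\sqsubseteq_{\mathcal B}u\qquad\sigma(x)\lesssim\sigma'(x)\text{ for all }x}{\overline t\sigma\lesssim\overline u\sigma'}\,\mathsf{bt}
$$
For substitutions, $\sigma\lesssim\sigma'$ is meant pointwise. For stacks, $S\lesssim S'$ means that they have the same length, the same colors, and related entries.

**Lemma 5.2 (Substitutivity).** *If $s\lesssim s'$ and $\theta\lesssim\theta'$ then $s\theta\lesssim s'\theta'$.*

*Proof.* By induction on the derivation of $s\lesssim s'$, for all $\theta,\theta'$. Case $\mathsf{var}$ is the hypothesis, and case $\mathsf{app}$ follows from the *i.h.* For $\mathsf{abs}$, use the *i.h.* with $\theta$ and $\theta'$ modified to send the bound variable to the same fresh one. For $\mathsf{bt}$, the *i.h.* gives $\sigma(x)\theta\lesssim\sigma'(x)\theta'$ for all $x$, so $\mathsf{bt}$ applies to the composite substitutions. ∎

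**Proposition 5.3 (Cost preservation).** *If $s\lesssim s'$, $S\lesssim S'$, and $\ell(sS)<\infty$, then $\mathsf{cost}(sS)=\mathsf{cost}(s'S')$.*

*Proof.* By lexicographic induction on $\ell(sS)$ and the derivation of $s\lesssim s'$. One consequence of the *i.h.* is needed twice:

> (∗) If $S$ is non-empty, $r\lesssim r'$, and $\ell((\lambda_px.r)S)\le\ell(sS)$, then $(\lambda_px.r)S$ and $(\lambda_px.r')S'$ have the same $\mathsf{cost}$.

To see this, write $S=\cdot^qa\,S_0$ and $S'=\cdot^qa'\,S_0'$. The two terms take steps of the same cost, to $r\{x:=a\}S_0$ and $r'\{x:=a'\}S_0'$. By Lemma 5.2, $r\{x:=a\}\lesssim r'\{x:=a'\}$. The length has decreased, so the *i.h.* applies.

We now inspect the last rule of the derivation.

- *Rule* $\mathsf{var}$. Both terms are normal and have cost $\{0\}$.

- *Rule* $\mathsf{app}$. Move the two arguments onto the stacks, and apply the *i.h.* to the left premise. The length is unchanged.

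- *Rule* $\mathsf{abs}$. If $S$ is non-empty, use (∗). Otherwise remove the leading abstraction on both sides, and apply the *i.h.* to the premise. The length is unchanged.

- *Rule* $\mathsf{bt}$, with $s=\overline t\sigma$ and $s'=\overline u\sigma'$. By Lemma 3.3(1), $t\Downarrow h$ for some $h=\lambda\vec x.y\,t_1\cdots t_k$. Hence $u\Downarrow h'$, where $h'=\lambda\vec x.y\,u_1\cdots u_k$ and $t_i\sqsubseteq_{\mathcal B}u_i$. By Lemma 3.3(2), it suffices to compare $\overline h\sigma S$ with $\overline{h'}\sigma'S'$, and $\ell(\overline h\sigma S)\le\ell(sS)$. With $\vec x$ fresh for $\sigma$ and $\sigma'$, we have
$$\overline h\sigma=\lambda_\bullet\vec x.\,\sigma(y)\,T,\qquad\overline{h'}\sigma'=\lambda_\bullet\vec x.\,\sigma'(y)\,T',$$
where $T=\bullet\,\overline{t_1}\sigma\cdots\bullet\overline{t_k}\sigma$ and $T'=\bullet\,\overline{u_1}\sigma'\cdots\bullet\overline{u_k}\sigma'$. Here $T\lesssim T'$ by $\mathsf{bt}$, and $\sigma(y)\lesssim\sigma'(y)$ is a premise of the last rule.

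  If $\vec x$ and $S$ are both non-empty, the two displayed terms are abstractions. Their bodies are related by $\mathsf{app}$ and $\mathsf{abs}$, so (∗) applies.

  Otherwise, the terms to compare are $\sigma(y)\,TS$ and $\sigma'(y)\,T'S'$, possibly under leading abstractions. The length has not increased, so the *i.h.* applies to the premise $\sigma(y)\lesssim\sigma'(y)$ and the stacks $TS\lesssim T'S'$. ∎

**Theorem 5.4 (Soundness).** *Let $t,u\in\Lambda$. If $t\sqsubseteq_{\mathcal B}u$ then $t\sqsubseteq^{\mathrm{int}}u$.*

*Proof.* Rule $\mathsf{bt}$ with identity substitutions gives $\overline t\lesssim\overline u$. The other three rules give $C\langle\overline t\rangle\lesssim C\langle\overline u\rangle$ for every checkers context $C$. If $\mathsf{cost}(C\langle\overline t\rangle)$ is non-empty, apply Proposition 5.3 with empty stacks. ∎

Together with Theorem 4.3 for $o=\mathsf{cost}$, this proves that $\sqsubseteq_{\mathcal B}$ and $\sqsubseteq^{\mathrm{int}}$ coincide.

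## 6 Checkers Multi Types

We now recall the type system of [1] and show that it defines an observation.

**Types and Rules.** Linear types $L$ and finite multisets $M$ are given by
$$L::=\mathsf A\mid M\xrightarrow{pq}L\qquad\qquad M::=[L_1,\ldots,L_m]\quad(m\ge0).$$
An *environment* $\Gamma$ assigns a multiset to each variable, and is empty on all but finitely many. The sum $\uplus$ of environments is pointwise. The notation $\Gamma,x:M$ assumes that $\Gamma(x)$ is empty. Judgements carry a *weight* $e=(d,c)\in\mathbb N^2$:

$$
\frac{}{x:[L]\vdash^{(0,0)}x:L}\,\mathsf{ax}\qquad\qquad
\frac{\Gamma,x:M\vdash^es:L}{\Gamma\vdash^e\lambda_px.s:M\xrightarrow{pq}L}\,\lambda
$$
$$
\frac{\Gamma\vdash^{e_0}s:[L_1,\ldots,L_m]\xrightarrow{pq}L\qquad(\Delta_i\vdash^{e_i}r:L_i)_{1\le i\le m}}{\Gamma\uplus\Delta_1\uplus\cdots\uplus\Delta_m\vdash^{e_0+\cdots+e_m+(1,\gamma_{pq})}s\cdot^qr:L}\,@
$$

The *index* $c$ is the one of [1]. We have made two notational changes: their rule $\mathsf{many}$ is merged into $@$, and the *size* $d$, which counts the rules $@$, is written on the judgement. Note that the environment of a derivable judgement is non-empty only on free variables of the term.

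**Definition 6.1 (Type preorder).** Let
$$[\![s]\!]=\{(\Gamma,c,L)\mid\Gamma\vdash^{(d,c)}s:L\text{ for some }d\}.$$
For $t,u\in\Lambda$, we set $t\sqsubseteq^{\bullet\mathrm{typ}}u$ if $[\![\overline t]\!]\subseteq[\![\overline u]\!]$.

**Replacing Sub-Derivations.** In each rule, the environment, index, and type of the conclusion depend on the premises only through their environments, indices, and types. A sub-term may therefore be exchanged for another one, provided that each of its sub-derivations is replaced by one with the same three data. In particular, for every context $C$,
$$[\![s]\!]\subseteq[\![s']\!]\quad\text{implies}\quad[\![C\langle s\rangle]\!]\subseteq[\![C\langle s'\rangle]\!].\tag{2}$$

**Invariance.** The next two statements are the usual quantitative properties of multi types [5, 1]. We state each one as an equivalence.

**Lemma 6.2 (Substitution).** *We have $\Theta\vdash^es\{x:=r\}:L$ if and only if there are derivable judgements*
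$$\Gamma,x:[L_1,\ldots,L_m]\vdash^{e_0}s:L\qquad\text{and}\qquad(\Delta_i\vdash^{e_i}r:L_i)_{1\le i\le m}$$
*with $\Theta=\Gamma\uplus\Delta_1\uplus\cdots\uplus\Delta_m$ and $e=e_0+\cdots+e_m$.*

*Proof.* Call such a family of judgements for $r$ a *supply* for $[L_1,\ldots,L_m]$. We proceed by induction on $s$.

- *Variable $s=x$.* The judgement for $s$ must be the axiom $x:[L]\vdash^{(0,0)}x:L$. A supply for $[L]$ is exactly a judgement of type $L$ for $r=s\{x:=r\}$.

- *Variable $s=y\ne x$.* The supply must be empty, and both sides say that $\Theta=y:[L]$ and $e=(0,0)$.

- *Abstraction $s=\lambda_py.s_0$, with $y$ fresh.* Both sides force $L$ to have the form $M\xrightarrow{pq}L'$. Since $y$ is not free in $r$, no $\Delta_i$ mentions it. By rule $\lambda$, each side is then equivalent to the same side of the statement for $s_0$, with environment $\Theta,y:M$, weight $e$, and type $L'$.

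- *Application $s=s_0\cdot^qs_1$.* From left to right, apply the *i.h.* to each premise of the final rule $@$. Join the resulting judgements for $s_0$ and $s_1$ by $@$, and take the union of the supplies. From right to left, the multiset of $x$ is the sum of its multisets in the premises of the final rule $@$. Split the supply accordingly, apply the *i.h.* to each premise, and join the results by $@$. In both directions the arrow type is unchanged, so the rule adds the same $(1,\gamma_{pq})$, and the environments and weights have the required sums. ∎

**Proposition 6.3 (Head steps).** *Let $s\to_\gamma s'$. Then $\Gamma\vdash^es:L$ if and only if $e=e'+(1,\gamma)$ for some $e'$ such that $\Gamma\vdash^{e'}s':L$.*

*Proof.* Suppose first that $s=(\lambda_px.s_0)\cdot^qr$ is the contracted redex. A derivation for $s$ consists of a derivation for $s_0$ and a supply for the multiset of $x$, joined by one rule $\lambda$ and one rule $@$. The colors of the arrow are necessarily $pq$, so these two rules add $(1,\gamma)$ to the weight. The claim is then Lemma 6.2.

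In general, the redex lies to the left of some applications and under some abstractions. Each of the corresponding rules has exactly one premise containing the redex. So the redex is typed exactly once, as is its contractum in $s'$, and we exchange the two sub-derivations. ∎

**Corollary 6.4 (Indices are an observation).** *The map $\mathsf{idx}(s)=\{c\mid(\Gamma,c,L)\in[\![s]\!]\text{ for some }\Gamma,L\}$ is an observation.*

*Proof.* The derivations for a variable are the axioms, which gives (O1). Proposition 6.3 gives (O2). It also shows that a derivation of size $d$ for $s$ forces $\ell(s)\le d$, which gives (O3). ∎

## 7 The Three Preorders Coincide

One inclusion remains. Here we keep the short argument of [1, Thm. 8.1].

**Proposition 7.1 (From trees to types).** *Let $t,u\in\Lambda$. If $t\sqsubseteq_{\mathcal B}u$ then $t\sqsubseteq^{\bullet\mathrm{typ}}u$.*

*Proof.* We show by induction on $d$ that, for all $t\sqsubseteq_{\mathcal B}u$, if $\Gamma\vdash^{(d,c)}\overline t:L$ then $(\Gamma,c,L)\in[\![\overline u]\!]$.

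By (O3) for $\mathsf{idx}$, we have $t\Downarrow h$ for some $h=\lambda\vec x.y\,t_1\cdots t_k$. Hence $u\Downarrow h'$, where $h'=\lambda\vec x.y\,u_1\cdots u_k$ and $t_i\sqsubseteq_{\mathcal B}u_i$. Since $\overline t$ reduces silently to $\overline h$, Proposition 6.3 gives a derivation of $(\Gamma,c,L)$ for $\overline h$, of size at most $d$.

Each of its sub-derivations for an argument $\overline{t_i}$ is a premise of a rule $@$, so it has size less than $d$. By the *i.h.*, we can replace it by one for $\overline{u_i}$ with the same environment, index, and type. Thus $(\Gamma,c,L)\in[\![\overline{h'}]\!]$, and $[\![\overline{h'}]\!]=[\![\overline u]\!]$ by Proposition 6.3. ∎

**Theorem 7.2 (Tree and type characterizations).** *For all $t,u\in\Lambda$, the following are equivalent:*

1. Trees: $t\sqsubseteq_{\mathcal B}u$.
2. Interaction: $t\sqsubseteq^{\mathrm{int}}u$.
3. White contexts: $\mathsf{cost}(C\langle\overline t\rangle)\subseteq\mathsf{cost}(C\langle\overline u\rangle)$ *for all white contexts $C$.*
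4. Types: $t\sqsubseteq^{\bullet\mathrm{typ}}u$.

*Consequently, Böhm tree equality, interaction equivalence, and type equivalence are the same relation.*

*Proof.* $(1\Rightarrow2)$ is Theorem 5.4, and $(2\Rightarrow3)$ is trivial. $(3\Rightarrow1)$ is Theorem 4.3 with $o=\mathsf{cost}$.

$(1\Rightarrow4)$ is Proposition 7.1. For $(4\Rightarrow1)$, property (2) of Section 6 gives $\mathsf{idx}(C\langle\overline t\rangle)\subseteq\mathsf{idx}(C\langle\overline u\rangle)$ for all $C$. By Corollary 6.4, Theorem 4.3 applies with $o=\mathsf{idx}$. ∎

**Corollary 7.3 (Equational theory).** *This common preorder is closed under contexts and contains β-conversion. Hence its equivalence is a λ-theory.*

*Proof.* Closure under contexts is property (2) for black contexts. By Proposition 6.3, a black redex and its contractum have the same interpretation. By (2), this remains true in every context. ∎

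## 8 Related Work

**Interaction Equivalence.** The calculus, the type system, and the statements of Theorem 7.2 and Corollary 7.3 are due to Accattoli et al. [1]. Theirs is the only earlier proof of the theorem that we know. Their Lemma 5.3 is the closest antecedent of our Section 4. It already substitutes white tuplers of sufficiently large arity into black terms and counts the resulting interactions. It gives all variables the same arity and assumes that the terms are related up to η, leaving the other cases to the Hyland–Wadsworth theorem. Their tight typings also yield results about arbitrary two-colored terms. These lie outside the characterization theorem, and we do not reprove them.

**Interaction Improvement.** Lancelot, Manzonetto, McCusker, and Vanoni [9] characterize the coarser preorder in which the number of interactions may decrease. They show that it is the preorder of the ordinary relational model, using a colored semantics and a technique for repainting typings.

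**Böhm-Out.** Permutators go back to Böhm [4]. Giving distinct large arities to distinct variables is classical, as is the separation of hnfs by their head variable and by $n-k$; see Barendregt [2, Ch. 10] and Krivine [7]. What we add is that the cost of the same test is $n+k$. The test therefore determines the whole spine, and completeness becomes a single coinduction that works for any observation.

**Normal Form Bisimulations.** Closing a simulation under contexts and substitutions is the method of Lassen [10]; see also Biernacki, Lenglet, and Polesiuk [3]. Section 5 adapts that idea to colors and exact costs.

**Multi Types.** The decrease of derivation size along head steps comes from de Carvalho [5], and its colored version from [1]. Lemma 6.2, Proposition 6.3, and Proposition 7.1 are known arguments, included to make the proof self-contained. For weak head reduction, Lancelot [8] shows coinductively that type equivalence implies bisimilarity, by constructing *shape typings*. We need no such construction, because the corresponding implication is an instance of Theorem 4.3.

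## 9 Conclusions

Counting interactions captures Böhm trees for an elementary reason. Termination sees the head variable of a node and the difference $n-k$, both of which η-expansion preserves. The interaction count supplies the sum $n+k$. Reading them in one test removes the detour through extensional Böhm trees, and makes the tree characterization a purely operational result. The type characterization then needs only the standard invariance of multi types under head reduction.
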